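\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,booktabs,tikz}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{A subdivision sieve for parameterized paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of the theorem of Bj\"orklund,
  Husfeldt, Kaski, and Koivisto that a path on $k$ vertices in an
  undirected graph can be detected in randomized time $O^*(1.66^k)$
  and polynomial space. The proof reduces the problem to bipartite
  graphs: split the vertices into two sides at random, and subdivide
  every edge that lies within a side. The bipartite problem is solved
  by summing matrix powers, and the base $4/(1+\sqrt2)=1.6568\ldots$
  comes from the binomial theorem.
\end{abstract}

\maketitle

\section{Introduction}

Algebraic algorithms for finding a path sum over walks and arrange for
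the walks that repeat a vertex to cancel. In an undirected bipartite
graph this is easy to do with a sieve of size $2^{k/2}$, where $k$ is
the number of vertices on the path. The known sieves of this kind for
general graphs take more work to define and to analyze. We show that
this extra work can be avoided, because the general bound follows from
the bipartite one by a random subdivision of the edges.

Throughout, $n$ is the number of vertices of the input graph and $O^*$
suppresses factors polynomial in $n$. Graphs are simple and
undirected. A walk may repeat vertices, and a path may not. An
algorithm has one-sided error if it rejects every no-instance with
certainty.

\subsection{Detecting a path}
A \emph{$k$-path} is a path with $k$ vertices. In the \emph{$k$-path
problem} we must decide whether a given graph has one. We reprove the
main theorem of Bj\"orklund, Husfeldt, Kaski, and Koivisto
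\cite[Theorem~1]{BHKK}, with the same base of the exponential and with
polynomial space.

\begin{Thm}\label{thm: path}
  There is a randomized algorithm with constant, one-sided error that
  decides the undirected $k$-path problem in polynomial space and in
  time $O^*(\alpha^k)$, where $\alpha=4/(1+\sqrt2)<1.66$.
\end{Thm}

The argument occupies \S\ref{sec: sieve}. The only result that it
quotes is the DeMillo--Lipton--Schwartz--Zippel lemma.

\subsubsection*{Previous work}
Table~1 lists some of the known running times. The base $\alpha$ was
first reached by Bj\"orklund \cite{Bj} for Hamiltonicity, and then in
\cite{BHKK} for every $k$.

\begin{table}[htb]
\small
\begin{tabular}{lcl}\toprule
\multicolumn{3}{l}{Table 1. Bounds $O^*(f(k))$ for undirected $k$-path (r: randomized)}\\\midrule
$k!$ & & Monien \cite{Monien}\\
$5.44^k$ & r & Alon, Yuster, and Zwick \cite{AYZ}\\
$2.83^k$ & r & Koutis \cite{Koutis}\\
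$2^k$ & r & Williams \cite{Williams}\\
$1.66^k$ & r & Bj\"orklund \emph{et al.} \cite{BHKK}; \emph{new proof here}\\
$2^{o(k)}$ & r & Ajaykrishnan E S \emph{et al.} \cite{ELSX}\\\bottomrule
\end{tabular}
\end{table}

Theorem~\ref{thm: path} has been revisited several times. Abasi and
Bshouty \cite{AB} replace the labelings of \cite{BHKK} with a
black-box test for multilinear monomials, and keep the class of walks
and the probabilistic analysis. The textbook of Cygan \emph{et al.}
\cite[\S10.4]{book} treats bipartite graphs first and then develops a
second sieve for general graphs, with the weaker bound
$O^*(2^{3k/4})$. Alman and Hirsch \cite{AH}, following Brand, Dell,
and Husfeldt \cite{BDH}, recast the algorithm in exterior algebra.
Eiben, Koana, and Wahlstr\"om \cite{EKW} obtain the base $\alpha$ by
sieving with linear matroids, and they extend it to paths of length at
least $k$ between two given vertices.

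The recent preprint \cite{ELSX} reports a subexponential running time,
which is asymptotically better than that of Theorem~\ref{thm: path}.
Its proof is much longer. It combines a tree decomposition and a
sparsification procedure with a tensor contraction theorem from recent
work on satisfiability.

\subsection{Methods}
The proof in \cite{BHKK} splits the vertices at random into $V_1$ and
$V_2$, and labels both the vertices in $V_1$ and the edges inside
$V_2$. We use the same random split, but then subdivide the edges
inside \emph{both} parts. This reduction is our contribution; we have
not found it in earlier work. The resulting algorithm is a close
relative of the one in \cite{BHKK}, and three parts of its analysis
become simpler.

First, only vertices need to be sieved. The separate edge labels
disappear, and so does the case analysis of palindromic subwalks. One
short induction handles the cancellation. Second, the dynamic program
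with three counters and a stored suffix of the walk becomes a power of
one matrix. The rule that forbids certain palindromes becomes the zero
diagonal of this matrix. Third, the cost of detecting a path now
depends on a single binomially distributed quantity, the number of its
edges that cross the split. Hence we need no two-parameter count of
runs, no Stirling estimates, and no numerical optimization.

The algebraic tools are all known. The use of multilinear monomials in
characteristic~2 is due to Koutis \cite{Koutis} and Williams
\cite{Williams}. The random split, the matrix indexed by one side of a
bipartite graph, and cancellation by reversing a cycle come from
Bj\"orklund \cite{Bj}; the reversal was carried over to walks in
\cite{BHKK}. Identity \eqref{eq: ryser} is Ryser's formula
\cite{Ryser} modulo~2, and we apply it as in \cite{AB,EKW}. An
indeterminate that counts the edges crossing a split also appears in
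the long cycle algorithm of Bj\"orklund and Husfeldt \cite{BH}.

\section{A Subdivision Sieve for $k$-Paths}
\label{sec: sieve}

We now prove Theorem~\ref{thm: path}. Let $G$ be the input graph, and
assume that $1\le k\le n$.

\subsection{Overview}
We place the vertices at random on two sides, $A$ and $B$, and reroute
each edge that stays on one side through a new vertex on the other
side:
\[
\begin{tikzpicture}[scale=.85,
  old/.style={draw,circle,inner sep=0pt,minimum size=14pt,font=\small},
  new/.style={fill,circle,inner sep=0pt,minimum size=5pt}]
\node at (-.9,1.2) {$A$}; \node at (-.9,0) {$B$};
\node[old] (s) at (0,1.2) {$s$};
\node[old] (u) at (.8,0) {$u$};
\node[old] (v) at (2.2,0) {$v$};
\node[old] (w) at (3,1.2) {$w$};
\node[old] (t) at (4.4,1.2) {$t$};
\draw[ultra thick] (s)--(u) (v)--(w);
\draw (u)--(v) (w)--(t);
\node at (5.6,.6) {$\longmapsto$};
\begin{scope}[xshift=6.8cm]
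\node[old] (s2) at (0,1.2) {$s$};
\node[old] (u2) at (.8,0) {$u$};
\node[new] (n1) at (1.5,1.2) {};
\node[old] (v2) at (2.2,0) {$v$};
\node[old] (w2) at (3,1.2) {$w$};
\node[new] (n2) at (3.7,0) {};
\node[old] (t2) at (4.4,1.2) {$t$};
\draw[ultra thick] (s2)--(u2) (v2)--(w2);
\draw (u2)--(n1)--(v2) (w2)--(n2)--(t2);
\end{scope}
\end{tikzpicture}
\]
The new graph is bipartite (\S\ref{sec: subdivision}). In it we can
detect a path with $2\ell$ edges in time $O^*(2^\ell)$, because
repetitions in $A$ cancel by symmetry (\S\ref{sec: cancel}) and only
the $\ell$ visits to $B$ must be sieved (\S\ref{sec: squares}).
Typically half of the edges of a path are subdivided, which gives
$\ell\approx 3k/4$. It pays to repeat the experiment until somewhat
fewer are subdivided (\S\ref{sec: algorithm}).

\subsection{Random subdivision}
\label{sec: subdivision}
Form $G^+$ from $G$ by adding two vertices $s$ and $t$, each adjacent
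to all vertices of $G$. Then $G$ has a $k$-path if and only if $G^+$
has an $s$--$t$ path with $k+1$ edges.

Put $s$ and $t$ in $A$, and put each vertex of $G$ in $A$ or in $B$ by
an independent fair coin. Call an edge of $G^+$ a \emph{cut edge} if
its ends are on different sides. Subdivide each of the remaining edges
once, and put the new vertex on the side opposite to the ends of that
edge. The result is a simple bipartite graph $H$ with sides $A$ and
$B$ and with $O(n^2)$ vertices. By the cut edges of $H$ we mean the
edges that it inherits undivided from $G^+$; they are drawn in bold
above.

Fix an integer $j$ with $0\le 2j\le k+1$, to be chosen in
\S\ref{sec: algorithm}, and let
\[
\ell=k+1-j,\qquad p=2^{-k}\binom{k+1}{2j}.
\]
A \emph{target path} is an $s$--$t$ path in $H$ with $2\ell$ edges, of
which exactly $2j$ are cut edges.

\begin{Lem}[Subdivision]\label{lem: subdivision}
  If $H$ has a target path, then $G$ has a $k$-path. If $G$ has a
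  $k$-path, then $H$ has a target path with probability at least $p$.
\end{Lem}
\begin{proof}
  The $s$--$t$ paths of $H$ are the subdivided $s$--$t$ paths of
  $G^+$. An $s$--$t$ path of $G^+$ with $d$ edges, $2j$ of them cut,
  has $2d-2j$ edges after subdivision. So it becomes a target path
  exactly when $d=k+1$. This proves the first claim.

  For the second claim, fix an $s$--$t$ path of $G^+$ with $k+1$
  edges. It starts and ends in $A$, and it changes sides precisely at
  its cut edges. Hence every set of $2j$ of its edges is its set of
  cut edges for exactly one of the $2^k$ placements of its inner
  vertices. So it becomes a target path with probability $p$.
\end{proof}

\subsection{Non-paths cancel modulo squares}
\label{sec: cancel}
Fix $H$. We work with polynomials over $\F_2$, with an indeterminate
$x_e$ for each edge $e$ of $H$ and an indeterminate $y_b$ for each
$b\in B$. The \emph{fingerprint} $m(W)$ of a walk $W$ is the product
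of the $x_e$ over its edges and the $y_b$ over its vertices in $B$,
both taken with multiplicity. Define a matrix $M$, with rows and
columns indexed by $A$, by
\[
M_{uu}=0,\qquad
M_{uw}=\sum_{b}x_{ub}\,y_b\,x_{bw}\quad\text{for $u\neq w$},
\]
where $b$ runs over the common neighbors of $u$ and $w$ in $H$. Write
$\equiv$ for congruence modulo the ideal generated by the squares
$y_b^2$, that is, for equality after deleting all monomials divisible
by some $y_b^2$.

\begin{Lem}[Cancellation]\label{lem: cancel}
  For every $h\ge0$ and every $w\in A$,
  \[
  (M^h)_{sw}\equiv\sum_P m(P),
  \]
  where $P$ runs over the $s$--$w$ paths in $H$ with $2h$ edges.
\end{Lem}
\begin{proof}
  For $h=0$, both sides are $1$ if $w=s$ and $0$ otherwise. Suppose
  that the claim holds for $h$. Then
  \[
  (M^{h+1})_{sw}=\sum_{u\neq w}(M^h)_{su}M_{uw}\equiv\sum_W m(W),
  \]
  where $W$ runs over the walks that consist of a path $P$ with $2h$
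  edges from $s$ to some $u\neq w$, followed by two edges $ub$ and
  $bw$. If $b$ lies on $P$, then $m(W)\equiv0$. The walks for which
  neither $b$ nor $w$ lies on $P$ are exactly the $s$--$w$ paths with
  $2h+2$ edges.

  In the remaining walks, $w$ lies on $P$ and $b$ does not. These are
  the walks with $2h+2$ edges of the form
  \[
  s\cdots w\,v_1v_2\cdots v_c\,w
  \]
  in which all vertices before the final $w$ are distinct and $c\ge3$;
  the latter condition expresses $u\ne w$. Reversing $v_1v_2\cdots v_c$
  gives a walk of the same form with the same fingerprint. It is a
  different walk because $v_1\neq v_c$, and a second reversal restores
  the original. So the remaining walks cancel in pairs.
\end{proof}

\subsection{Sieving out the squares}
\label{sec: squares}
Let $L=\{1,\ldots,\ell\}$. Take new indeterminates $r_{b,i}$ for
$b\in B$ and $i\in L$, and one more indeterminate $z$. For
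$I\subseteq L$, obtain $M_I$ from $M$ by substituting
$\sum_{i\in I}r_{b,i}$ for every $y_b$, and $zx_e$ for $x_e$ whenever
$e$ is a cut edge. Define
\begin{equation}\label{eq: Q}
Q=\text{the coefficient of $z^{2j}$ in }
\sum_{I\subseteq L}\bigl(M_I^{\,\ell}\bigr)_{st}\,.
\end{equation}

\begin{Lem}[Sieve]\label{lem: sieve}
  The polynomial $Q$ is nonzero if and only if $H$ has a target path.
  Its total degree is at most $3\ell$.
\end{Lem}
\begin{proof}
  For any $b_1,\ldots,b_\ell\in B$, not necessarily distinct,
  \begin{equation}\label{eq: ryser}
  \sum_{I\subseteq L}\,\prod_{h\in L}\,\sum_{i\in I}r_{b_h,i}
  =\sum_{f\colon L\to L}2^{\ell-|f(L)|}\prod_{h\in L}r_{b_h,f(h)}
  =\det(r_{b_h,i})_{h,i\in L}\,.
  \end{equation}
  The first equality holds because, on expanding the product, the term
  of $f$ appears once for each $I\supseteq f(L)$. The second holds
  because modulo~2 only the permutations $f$ survive and signs do not
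  matter.

  Every monomial of $(M^\ell)_{st}$ has exactly $\ell$ factors
  $y_{b_1},\ldots,y_{b_\ell}$, counted with multiplicity. The sum in
  \eqref{eq: Q} replaces their product with the determinant in
  \eqref{eq: ryser}. If the monomial is divisible by some $y_b^2$,
  this determinant has two equal rows and vanishes. The other
  monomials are given by Lemma~\ref{lem: cancel}, and the exponent of
  $z$ counts their cut edges. Therefore
  \[
  Q=\sum_{\text{target paths }P}
  \det(r_{b,i})_{b\in B\cap V(P),\,i\in L}\prod_{e\in E(P)}x_e\,.
  \]
  Each determinant here has distinct indeterminates as entries, so
  each summand is nonzero and has degree $\ell+2\ell$. Different
  $s$--$t$ paths have different edge sets, so no two summands share a
  monomial.
\end{proof}

\subsection{The algorithm}
\label{sec: algorithm}
We test whether $Q$ is zero by evaluating it at a random point.

\begin{Lem}[DeMillo--Lipton--Schwartz--Zippel \cite{DL,Schwartz,Zippel}]
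\label{lem: dlsz}
  A nonzero polynomial of total degree at most $d$ over $\F_q$
  vanishes with probability at most $d/q$ when its variables receive
  independent, uniformly random values from $\F_q$.
\end{Lem}

Let $q$ be the least power of two with $q\ge6\ell$. Since $q=O(k)$,
the field $\F_q$ can be constructed in polynomial time. One
\emph{trial} has three steps.
\begin{itemize}
\item[(a)] Draw the random graph $H$ of \S\ref{sec: subdivision}.
\item[(b)] Give all $x_e$ and $r_{b,i}$ independent, uniformly random
  values from $\F_q$.
\item[(c)] Evaluate $Q$ at these values using \eqref{eq: Q}.
\end{itemize}
The algorithm runs $\lceil4/p\rceil$ independent trials and accepts if
some trial gives a nonzero value.

If $G$ has no $k$-path, then $Q=0$ in every trial by
Lemmas~\ref{lem: subdivision} and~\ref{lem: sieve}, and the algorithm
rejects. If $G$ has a $k$-path, then these lemmas and
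Lemma~\ref{lem: dlsz} show that each trial gives a nonzero value with
probability at least $p/2$. The algorithm then errs with probability
at most $(1-p/2)^{4/p}\le\exp(-2)$.

Step (c) runs through the $2^\ell$ sets $I$ and keeps a running sum.
For each $I$ it computes the $\ell$th power of a matrix of order
$O(n^2)$ whose entries are polynomials in $\F_q[z]$ of degree at most
$2$. So the algorithm uses polynomial space and time $O^*(2^\ell/p)$.

It remains to choose $j$. We take the value with $0\le2j\le k+1$ that
maximizes $2^j\binom{k+1}{2j}$. There are at most $k+1$ candidates, so
Pascal's rule and the binomial theorem give
\[
(k+1)\,2^j\binom{k+1}{2j}
\ge\sum_{i\ge0}2^i\biggl[\binom{k}{2i}+\binom{k}{2i-1}\biggr]
\ge\sum_{h=0}^k\binom kh 2^{h/2}
=(1+\sqrt2)^k .
\]
Consequently,
\[
\frac{2^\ell}{p}
=\frac{2\cdot4^k}{2^j\binom{k+1}{2j}}
\le2(k+1)\biggl(\frac{4}{1+\sqrt2}\biggr)^{k},
\]
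which completes the proof of Theorem~\ref{thm: path}.\qed

\end{document}
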